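# Calta's classification of Veech surfaces in $\mathcal H(2)$ from one congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Calta's theorem that the non-arithmetic Veech surfaces in $\mathcal H(2)$ are described by two equations in the widths, heights and twists of a cylinder decomposition. Both implications pass through one congruence between determinants of periods and intersection numbers. The only theorem we quote is Veech's result that saddle connection directions on a Veech surface are periodic. The same lemmas also classify the completely periodic surfaces of genus two.

## 1. Introduction

### The theorem

Let $S$ be a translation surface, $H=H_1(S,\mathbb Z)$, and $p=(x,y)\colon H\to\mathbb R^2$ the period map. Write $\alpha\cdot\beta$ for the intersection number, and put
$$[\alpha,\beta]=\det\big(p(\alpha),p(\beta)\big).$$

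The surface is *Veech* if its stabilizer in $G=SL_2(\mathbb R)$ is a lattice. To *rescale* $S$ is to apply an element of $GL_2^+(\mathbb R)$, and $S$ is *rational* if it can be rescaled so that $p(H)\subset\mathbb Q^2$. A direction is *periodic* if every trajectory in it is closed or ends at a zero, so that $S$ is a union of cylinders. A *straight loop* is a regular closed geodesic or a saddle connection from a zero to itself. In $\mathcal H(2)$ every saddle connection is a straight loop.

A periodic direction in $\mathcal H(2)$ has either one cylinder, or two cylinders glued as follows (the picture omits the shears).

```
      +--- I ---+
   b1 |   C1    |
      +--- I'---+----- J -----+
   b2 |          C2           |
      +--- I ---+----- J -----+
```

Indeed, the three horizontal saddle connections pair the six horizontal rays $0,\dots,5$ at the zero, even with odd. Up to rotation the pairing is $\{01,23,45\}$, $\{03,14,25\}$ or $\{03,12,45\}$. The first would give unequal numbers of cylinder tops and bottoms. The second gives one cylinder, and the third gives the picture.

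Let $v$ be a two-cylinder direction and $v'$ another direction. Apply the element of $G$ that takes the unit vector along $v$ to $(1,0)$ and makes $v'$ vertical. This preserves the widths $w_1<w_2$ and the heights $h_1,h_2$.

Let $a_i$ be the core of $C_i$. Let $b_1$ be a saddle connection crossing $C_1$ upward, and $b_2$ one crossing $C_2$ from the left end of $I$ to the left end of $I'$. Sliding $b_2$ slightly to the left makes it disjoint from $C_1$ and its boundary. So $a_1,b_1,a_2,b_2$ is a symplectic basis of $H$, with $a_i\cdot b_i=1$ and
$$p(a_i)=(w_i,0),\qquad p(b_i)=(u_i,h_i),\qquad w_i,h_i>0. \tag{B}$$
These six numbers determine $S$. We are free to change $b_i$ by a multiple of $a_i$.

The *twists along $v'$* are the numbers $t_i\in[0,w_i)$ with
$$t_1\equiv u_1 \pmod{w_1},\qquad t_2\equiv u_2+w_1\pmod{w_2}.$$
Thus $t_2$ is measured from the left end of $I$ to the right end of $I'$. The announcement [C1] leaves the choice of corners implicit, and this choice gives equation (2) as printed there.

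**Theorem 1** (Calta [C1, Theorem 1]). *Let $S\in\mathcal H(2)$ have a two-cylinder decomposition with widths $w_i$, heights $h_i$ and twists $t_i$ along a direction $v'$.*

*(a) Suppose that $S$ is Veech and not rational, and that $v'$ is periodic. Then after rescaling, these six numbers are algebraic integers in a real quadratic field and satisfy*
$$w_1\bar h_1=-w_2\bar h_2, \tag{1}$$
$$\bar w_1t_1+\bar w_2t_2+\bar w_1w_2=w_1\bar t_1+w_2\bar t_2+w_1\bar w_2, \tag{2}$$
*where the bar is Galois conjugation.*

*(b) Conversely, if for some $v'$ the six numbers lie in a real quadratic field and satisfy (1) and (2), then $S$ is Veech.*

Equation (2) says that its left side is rational. Since $\bar w_iw_i$ and $\bar w_1w_2+\bar w_2w_1$ are rational, it is equivalent to
$$\bar w_1u_1+\bar w_2u_2\in\mathbb Q. \tag{2$'$}$$

### Previous proofs

Calta's proof [C1, C2] uses the $J$-invariant of Kenyon and Smillie [KS]. She translates the equations into a vanishing property of $J$ and shows that in genus two this property forces complete periodicity. She then combines this with a finiteness result for solutions modulo units.

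McMullen [M1] found the classification independently, in terms of real multiplication. His is the shortest route I know in the literature; see also the surveys [W1, M5]. A pseudo-Anosov affine map produces real multiplication on the Jacobian. Conversely, the eigenform loci are closed and $G$-invariant, and a dimension count shows that their orbits in $\mathcal H(2)$ are closed. Finite covolume then comes from algebraicity, or from Smillie's theorem on closed orbits (see [SW]). The description by cylinder parameters is in [M2, M3].

Other general criteria for the lattice property are due to Vorobets [Vo], Smillie–Weiss [SW] and Gottlieb Fenves [GF]. Complete periodicity has been proved using invariants of interval exchanges [C2, M2, LN] and using the structure of orbit closures [W2].

### What is new

The contribution of this paper is the proof. It works directly with the following condition, which is preserved by rescaling:
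$$\text{there are }\lambda\in\mathbb R,\ \varepsilon>0\text{ such that}\quad [\alpha,\beta]\equiv\lambda\,(\alpha\cdot\beta)\pmod{\varepsilon\mathbb Z}\quad\text{for all }\alpha,\beta\in H. \tag{$\star$}$$

- Calta's equations are $(\star)$ written in a basis (§2).
- The periodicity of three explicit saddle connection directions implies $(\star)$ (§3).
- Condition $(\star)$ forbids a trajectory parallel to a straight loop from almost closing up. It also leaves only finitely many cylinder shapes, and this bounds the covolume (§4).

The proof uses no $J$-invariant, interval exchanges, Jacobians, pseudo-Anosov maps, topology of strata or general lattice criterion. It quotes one theorem, and only for part (a).

**Veech's theorem** [Ve]. *On a Veech surface, the direction of every saddle connection is periodic.*

Section 5, which is not needed for Theorem 1, derives the classification of completely periodic surfaces from the same lemmas.

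Several ingredients have antecedents. Condition $(\star)$ is McMullen's eigenform condition in elementary form: for an eigenform with quadratic periods, $\alpha\cdot\beta$ is the trace of $[\alpha,\beta]/\mathrm{Area}(S)$. Lemma 3 parallels his theorem that two splittings into isogenous tori force real multiplication, and the slit tori of §5 come from the same paper [M4]. The finite list in Lemma 5 is a version of Calta's finiteness lemma and of the prototypes of [M3]. The volume bound is the classical Siegel set argument, in the spirit of [Vo, SW]. None of these results is assumed.

## 2. The equations and the congruence

**Lemma 1.** *Let $S$ have genus two and a symplectic basis as in (B).*

*(a) If $w_i,h_i,u_i$ lie in a real quadratic field and satisfy (1) and (2′), then $(\star)$ holds with $\lambda/\varepsilon$ irrational.*

*(b) Suppose that $(\star)$ holds, that $S$ is not rational, and that $S$ has a nonzero vertical period. Then after rescaling by a positive diagonal matrix, $w_i,h_i,u_i$ are algebraic integers in a real quadratic field and satisfy (1) and (2′).*

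*Proof.* Diagonal rescalings with entries in the field preserve (1) and (2′). So in both parts we may start by arranging $w_1=h_2=1$. The six brackets of basis elements are then
$$[a_1,a_2]=0,\quad [a_1,b_2]=1,\quad [a_2,b_1]=h_1w_2,\quad [b_1,b_2]=u_1-h_1u_2,$$
$$[a_1,b_1]=h_1,\quad [a_2,b_2]=w_2.$$
The second of these forces $\varepsilon$ in $(\star)$ to be rational. Hence $(\star)$ holds if and only if
$$h_1w_2,\qquad h_1-w_2,\qquad u_1-h_1u_2\qquad\text{are rational}, \tag{3}$$
and in that case it holds with $\lambda=h_1$ and $\varepsilon$ rational.

(a) Equation (1) says $w_2=-\bar h_1$. So the numbers in (3) are $-h_1\bar h_1$, $\ h_1+\bar h_1$ and $\bar w_1u_1+\bar w_2u_2$, which are rational. Also $h_1$ is irrational, because $h_1>0>\bar h_1$.

(b) By (3), $h_1$ and $-w_2$ are the roots of a rational quadratic polynomial. The field $K=\mathbb Q(h_1)$ therefore has degree at most two, and it contains $w_2$, all brackets and all values of $y$. If $p(\gamma)$ is vertical and nonzero, then $u_i=[b_i,\gamma]/y(\gamma)\in K$. Thus $p(H)\subset K^2$, and so $K\neq\mathbb Q$.

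The two roots are therefore conjugate, which is (1). The last condition in (3) is then (2′). Finally, multiply all six numbers by a common denominator. ∎

## 3. Veech surfaces satisfy the congruence

Suppose the horizontal direction is periodic, with cylinders of heights $k_j$ and cores $c_j$ oriented to the right. A closed curve gains height $k_j$ each time it crosses the $j$th cylinder upward, so
$$y(\gamma)=\sum_j k_j\,(c_j\cdot\gamma)\qquad(\gamma\in H). \tag{4}$$

**Lemma 2.** *Let $c$ be a straight loop in a periodic direction on a surface of genus two. Then the numbers $[c,\gamma]$ with $c\cdot\gamma=0$ are rational multiples of a single number.*

*Proof.* Make $c$ horizontal. The classes $c$ and $c_j$ have pairwise intersection number zero, so they span a subspace of $H\otimes\mathbb Q$ of dimension at most two. Hence all $c_j$ lie in $\mathbb Qc+\mathbb Qe$ for one class $e$. By (4), on the classes with $c\cdot\gamma=0$ the function $[c,\gamma]=x(c)y(\gamma)$ is a constant multiple of $e\cdot\gamma$. ∎

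**Lemma 3.** *Let $a_1,b_1,a_2,b_2$ be a symplectic basis of $H\otimes\mathbb Q$ with $[a_1,a_2]=0$ and $\delta:=[a_1,b_2]\ne0$. Suppose that, for some integer $m$, the classes*
$$b_2,\qquad b_2+a_2,\qquad b_2+a_1+ma_2$$
*are represented by straight loops in periodic directions. Then $(\star)$ holds.*

*Proof.* Each of the three classes $c$ has $c\cdot a_1=0$ and $[a_1,c]=\delta$. By Lemma 2, $[c,\gamma]\in\mathbb Q\delta$ whenever $c\cdot\gamma=0$. Take $\gamma=b_1$ for the first two classes and $\gamma=b_1+a_2$ for the third. Modulo $\mathbb Q\delta$ this gives, in turn,
$$[b_2,b_1]\equiv0,\qquad [a_2,b_1]\equiv0,\qquad [a_1,b_1]-[a_2,b_2]\equiv0.$$
Put $\lambda=[a_1,b_1]$. Then $[\alpha,\beta]-\lambda(\alpha\cdot\beta)$ lies in $\mathbb Q\delta$ for all pairs of basis elements, and hence for all $\alpha,\beta\in H$. Since $H$ is finitely generated, these values lie in $\varepsilon\mathbb Z$ for some $\varepsilon>0$. ∎

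**Proof of Theorem 1(a).** Slide the upper end of $b_2$ to the right by $w_1$ or by $w_2$. This gives saddle connections across $C_2$ in the classes $b_2+a_1$ and $b_2+a_2$. By Veech's theorem, Lemma 3 applies with $m=0$, so $(\star)$ holds. A cylinder in the direction $v'$ provides a nonzero vertical period. Now apply Lemma 1(b). ∎

## 4. The congruence implies the lattice property

**Lemma 4.** *If $(\star)$ holds, the direction of every straight loop $c$ is periodic.*

*Proof.* Make $c$ horizontal, of length $\ell$. Suppose some horizontal ray is infinite and not closed. It is disjoint from $c$, and by compactness it crosses some vertical segment at infinitely many points. The loop $c$ meets this segment only finitely often. So two of the crossings bound a subsegment that misses $c$ and has length less than $\varepsilon/\ell$.

This subsegment and the part of the ray between its ends form a closed curve $\gamma$ disjoint from $c$. Then $c\cdot\gamma=0$ and $0<|[c,\gamma]|<\varepsilon$, contradicting $(\star)$. ∎

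**Lemma 5.** *If $S\in\mathcal H(2)$ satisfies $(\star)$ with $\lambda/\varepsilon$ irrational, then $S$ is Veech.*

*Proof.* All surfaces in the orbit $GS$ have the same area $A$ and satisfy $(\star)$ with the same $\lambda$ and $\varepsilon$.

*Step 1: every saddle connection direction has two cylinders.* The direction is periodic by Lemma 4; make it horizontal. If it had one cylinder, then by (4) the kernel of $y$ would have rank three. The kernel would then contain classes with $\alpha\cdot\beta\neq0$. As $[\alpha,\beta]=0$, condition $(\star)$ would make $\lambda/\varepsilon$ rational.

*Step 2: there are finitely many shapes.* Call a surface in $GS$ *reduced* if it has two horizontal cylinders and, for a suitable choice of $b_1$ and $b_2$,
$$w_1=1,\qquad u_1=0,\qquad 0\le u_2<w_2.$$
For such a surface, $(\star)$ gives
$$h_1=[a_1,b_1]\in\lambda+\varepsilon\mathbb Z,\qquad h_2=[a_1,b_2]\in\varepsilon\mathbb Z,\qquad u_2h_1=[b_2,b_1]\in\varepsilon\mathbb Z.$$
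Since $h_1+w_2h_2=A$ and $w_2>1$, both heights lie in $(0,A)$, so they take finitely many values. The heights determine $w_2$, and this leaves finitely many values of $u_2$. So there are only finitely many reduced surfaces $g_1S,\dots,g_nS$.

*Step 3: the covolume is finite.* Let $S'\in GS$. It has a saddle connection of length at most $\sqrt A$. Otherwise the disc of radius $\sqrt A/2$ about the zero would be embedded, with area $3\pi A/4>A$.

Rotate $S'$ to make this saddle connection horizontal. By Step 1 there are two horizontal cylinders. Let $r$ be the width of the narrow one, and apply $\mathrm{diag}(1/r,r)$ to get $w_1=1$. Choose $b_1$ with $0\le u_1<1$, and apply the shear $(x,y)\mapsto(x-sy,y)$ with $s=u_1/h_1$. The result is a reduced surface.

The horizontal saddle connections of this reduced surface have lengths $1$ and $w_2-1$. In terms of its parameters,
$$r\min(1,w_2-1)\le\sqrt A,\qquad 0\le s<1/h_1.$$
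By Step 2, both $r$ and $s$ are at most a constant $M$ independent of $S'$. Let $\Gamma$ be the stabilizer of $S$. We have shown that
$$G=\bigcup_{j=1}^n\Sigma g_j\Gamma,\qquad 
\Sigma=\left\{k\begin{pmatrix}r&0\\0&1/r\end{pmatrix}\begin{pmatrix}1&s\\0&1\end{pmatrix}:\ k\in SO(2),\ 0<r\le M,\ 0\le s\le M\right\}.$$
In these coordinates the bi-invariant Haar measure is $r\,dk\,dr\,ds$, so each $\Sigma g_j$ has finite measure. The group $\Gamma$ is discrete, because it preserves the discrete spanning set of saddle connection vectors. Hence $\Gamma$ is a lattice. ∎

**Proof of Theorem 1(b).** Apply Lemma 1(a) and then Lemma 5. ∎

This completes the proof of Theorem 1.

## 5. Complement: completely periodic surfaces

The same lemmas give Calta's second classification [C1, Theorem 3]. Here we also use the hyperelliptic involution, and Masur's theorem [Ma] that every translation surface contains a cylinder. Conditions (i) and (ii) below are the definitions of complete periodicity in [C1] and [C2] respectively.

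**Theorem 2.** *For a surface $S$ of genus two, the following are equivalent:*

*(i) the direction of every straight loop is periodic;*

*(ii) the direction of every cylinder is periodic;*

*(iii) $(\star)$ holds.*

*In $\mathcal H(2)$, they hold if and only if $S$ is Veech.*

*Proof.* Lemma 4 gives (iii)⇒(i), and (i)⇒(ii) is trivial. Assume (ii). We construct the three loops needed in Lemma 3.

*Symmetry of cylinders.* Distinct parallel maximal cylinders have non-homologous cores. Otherwise the cores would cut $S$ into two pieces, each containing a zero and having two geodesic boundary circles. By Gauss–Bonnet each piece would have negative even Euler characteristic, whereas $\chi(S)=-2$. The hyperelliptic involution acts by $-1$ on the flat charts and on $H$. It therefore preserves each cylinder and exchanges its top and bottom.

*A simple cylinder.* Call a cylinder *simple* if its top and bottom are single saddle connections. By Masur's theorem and (ii) there is a periodic direction, and it has at most four saddle connections. If none of its cylinders is simple, it has at most two cylinders. Then some saddle connection lies on both the top and the bottom of one cylinder, since otherwise there would be two cylinders with homologous cores. The parallelogram between its two copies is a simple cylinder in another direction.

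So in all cases there is a simple cylinder $C$. Its direction is periodic; make it horizontal. Let $C$ have core $a$, width $w$ and height $h$, and let $\beta$ be a saddle connection crossing it upward. The top $I$ of $C$ lies on the bottom of a cylinder $C'$, with core $a'$, width $w'$ and height $h'$. We have $w'>w$, since otherwise the endpoint of $I$ would have cone angle $2\pi$. By symmetry, the bottom $I'$ of $C$ lies on the top of $C'$.

*Three closed geodesics.* Let $\sigma$ be a saddle connection crossing $C'$ from the left end of $I$ to the left end of $I'$. Let $P\subset C'$ be the parallelogram with left side $\sigma$ and bases $I,I'$. Gluing the lateral sides of $P$ turns $C\cup P$ into a flat torus $T$ of area $w(h+h')$, and $T\setminus\sigma$ embeds in $S$.

Consider the classes $z_k=\sigma+\beta+ka$. The number $D_k=\det(p(z_k),p(\sigma))$ increases by $wh'$ when $k$ increases by one. So $|D_k|\le wh'<\mathrm{Area}(T)$ for two consecutive values of $k$. The closed geodesics of $T$ in the class $z_k$ that meet $\sigma$ fill area at most $|D_k|$. For these two values of $k$, some geodesic in the class therefore misses $\sigma$.

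Thus $S$ has regular closed geodesics in two classes $b$ and $b+a$ among the $z_k$. Repeating the construction with $\sigma+a'$ in place of $\sigma$ gives a third, in a class $b+a'+ka$. All three directions are periodic by (ii).

Put $a_1=a'-a$, $a_2=a$ and $b_2=b$. Since $a\cdot b=a'\cdot b=1$, the class $a_1$ is orthogonal to $a_2$ and $b_2$. Also $[a_1,a_2]=0$ and $[a_1,b_2]=(w'-w)(h+h')\neq0$. Choose $b_1\in H\otimes\mathbb Q$ completing a symplectic basis. Lemma 3 now gives (iii).

*The stratum $\mathcal H(2)$.* A Veech surface satisfies (i) by Veech's theorem. Conversely, assume $(\star)$. If $\lambda/\varepsilon$ is irrational, apply Lemma 5.

Otherwise all brackets are commensurable. Rescaling two independent periods to the standard basis then gives $p(H)\subset\mathbb Q^2$. As there is only one zero, $S$ is square-tiled after clearing denominators. The group $SL_2(\mathbb Z)$ permutes the finitely many square-tiled surfaces of a given area, so $S$ is Veech. ∎

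**Coordinates in $\mathcal H(1,1)$.** A three-cylinder direction has simple cylinders $C_1,C_2$ attached to a cylinder $C_3$ of width $w_1+w_2$. Take $\sigma$ as above with $C=C_1$ and $C'=C_3$, and write $p(\sigma)=(u_3,h_3)$. Let $(u_i,h_i)$ be the vector of a saddle connection crossing $C_i$, for $i=1,2$. The lateral sides of $P$ cut $S$ into two slit tori, which give a symplectic basis with
$$p(a_i)=(w_i,0),\qquad p(b_i)=(u_i+u_3,\ h_i+h_3).$$
Measure the twists as in §1, so that $t_3\equiv u_3+w_1$. For non-rational $S$, Lemma 1 turns $(\star)$ into (1) and (2) with $h_i+h_3$ and $t_i+t_3$ in place of $h_i$ and $t_i$. These are Calta's equations for $\mathcal H(1,1)$. Her remaining equation only records the area.

**Two consequences in $\mathcal H(2)$.** First, a Veech surface with a one-cylinder direction is rational, as noted in [C1]: it satisfies $(\star)$, and Step 1 of Lemma 5 shows that $\lambda/\varepsilon\in\mathbb Q$. Second, Lemma 3 and Theorem 2 give a finite test. *A two-cylinder surface in $\mathcal H(2)$ is Veech if and only if the directions of the three saddle connections $b_2$, $b_2+a_1$ and $b_2+a_2$ are periodic.*

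## References

[C1] K. Calta, *Veech surfaces and complete periodicity in genus 2*, arXiv:math/0205163 (2002).

[C2] K. Calta, *Veech surfaces and complete periodicity in genus two*, J. Amer. Math. Soc. 17 (2004), 871–908.

[GF] I. Gottlieb Fenves, *Completely parabolic surfaces are Veech*, arXiv:2610.20566 (2026).

[KS] R. Kenyon and J. Smillie, *Billiards on rational-angled triangles*, Comment. Math. Helv. 75 (2000), 65–108.

[LN] E. Lanneau and D.-M. Nguyen, *Complete periodicity of Prym eigenforms*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 87–130.

[Ma] H. Masur, *Closed trajectories for quadratic differentials with an application to billiards*, Duke Math. J. 53 (1986), 307–314.

[M1] C. McMullen, *Billiards and Teichmüller curves on Hilbert modular surfaces*, J. Amer. Math. Soc. 16 (2003), 857–885.

[M2] C. McMullen, *Teichmüller geodesics of infinite complexity*, Acta Math. 191 (2003), 191–223.

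[M3] C. McMullen, *Teichmüller curves in genus two: discriminant and spin*, Math. Ann. 333 (2005), 87–130.

[M4] C. McMullen, *Dynamics of $SL_2(\mathbb R)$ over moduli space in genus two*, Ann. of Math. 165 (2007), 397–456.

[M5] C. McMullen, *Billiards and Teichmüller curves*, Bull. Amer. Math. Soc. 60 (2023), 195–250.

[SW] J. Smillie and B. Weiss, *Characterizations of lattice surfaces*, Invent. Math. 180 (2010), 535–557.

[Ve] W. Veech, *Teichmüller curves in moduli space, Eisenstein series and an application to triangular billiards*, Invent. Math. 97 (1989), 553–583.

[Vo] Ya. Vorobets, *Planar structures and billiards in rational polygons: the Veech alternative*, Russian Math. Surveys 51 (1996), 779–817.

[W1] A. Wright, *Translation surfaces and their orbit closures: an introduction for a broad audience*, EMS Surv. Math. Sci. 2 (2015), 63–108.

[W2] A. Wright, *Cylinder deformations in orbit closures of translation surfaces*, Geom. Topol. 19 (2015), 413–438.
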